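\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\Vs}{V^\sharp}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\supp}{\operatorname{supp}}

\title{Stability of heavy neutral molecules with moving nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a neutral molecule with $K$ quantum nuclei has a ground state below all its dissociation thresholds, provided that the nuclear charges and masses satisfy $Z_k\ge C$ and $M_k\ge CZ_k^{2/3}$, where $C$ depends only on $K$. Hence all neutral molecules made of $K$ sufficiently heavy atoms are stable at the physical ratio of mass to charge. The main step is a lower bound on the van der Waals binding energy of two neutral clusters which is uniform in the nuclear charges.
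\end{abstract}

\maketitle

\section{Introduction and main result}

Neutral atoms are stable, by a classical theorem of Zhislin \cite{Zh}. For neutral molecules the question is harder. A molecule can break into two neutral pieces, and at large distances these may attract each other only through the van der Waals force. This force has short range, so the zero-point motion of the nuclei can overcome it. Two atoms of $^3$He, for example, are not expected to bind.

In this paper we show that this does not happen for heavy atoms. All particles are quantum, and no Born--Oppenheimer approximation is made.

Consider $K$ nuclei with integer charges $Z_k\geq1$ and positions $X_k\in\R^3$, together with $N$ electrons at $x_j\in\R^3$. The Hamiltonian is
\begin{equation}\label{eq:H}
H=-\sum_{j=1}^N\Delta_{x_j}-\sum_{k=1}^K\frac{\Delta_{X_k}}{M_k}+\cW,
\end{equation}
where $M_k$ is the mass of the $k$th nucleus divided by that of the electron, and
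\[
\cW=\sum_{i<j}\frac1{|x_i-x_j|}-\sum_{j,k}\frac{Z_k}{|x_j-X_k|}+\sum_{k<l}\frac{Z_kZ_l}{|X_k-X_l|}.
\]
The electrons are fermions with two spin states. Each species of nuclei may consist of bosons or of fermions, with any spin. A \emph{cluster} is a nonempty subset $A$ of the particles, and $E(A)$ is the infimum of the spectrum of its Hamiltonian. For disjoint clusters we always have $E(A\cup B)\le E(A)+E(B)$. A system is called \emph{stable} if
\begin{equation}\label{eq:stable}
\boxed{E(A\cup B)<E(A)+E(B)}
\end{equation}
for every partition into two clusters $A,B$. By the HVZ theorem \cite[Sec.~XIII.5]{RS}, once the center of mass is removed, the essential spectrum starts at the smallest value of the right side. A stable system therefore has an isolated ground state eigenvalue.

Lieb and Thirring \cite{LT86} proved that two neutral clusters with clamped nuclei can always be oriented so that they attract. For \emph{fixed} charges this leads to stability when the masses are large enough; see the discussion of the binding condition in \cite[Sec.~2]{LMS}. At the physical masses, stability has been proved for few-body systems, notably the hydrogen molecule \cite{RFGS}. We refer to \cite{ARV,Ri} for reviews, and to \cite{So90} for necessary conditions for stability at arbitrary charges. To our knowledge, no infinite family of neutral molecules with at least two nuclei was known to be stable at physical masses.

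Heavy nuclei are natural candidates, but their mass grows only like their charge $Z$. The kinetic energy of the nucleus in such an atom is expected to be of order $Z^{7/3}/M\sim Z^{4/3}$, whereas chemical binding energies are of order one. So the motion of the nuclei is not a small perturbation on the relevant scale. One also has to control the strength of the attraction as $Z\to\infty$. This requires information on the outermost electrons of the kind asked for in the ionization conjecture. That conjecture was proved in Hartree--Fock theory by Solovej \cite{So03}, and for the Schr\"odinger operator with clamped nuclei in the recent preprint \cite{OA}.

Our first result is a uniform bound on the attraction.

\begin{theorem}[Uniform van der Waals binding]\label{thm:bind}
For every $K$ there are constants $C_K,c_K>0$ with the following property. Let $A$ and $B$ be neutral clusters with at most $K$ nuclei each, and assume that all the nuclei satisfy
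\begin{equation}\label{eq:heavy}
Z_k\ge C_K,\qquad M_k\ge C_KZ_k^{2/3}.
\end{equation}
Then
\[
\boxed{E(A\cup B)\le E(A)+E(B)-c_K.}
\]
\end{theorem}

It implies the following molecular counterpart of Zhislin's theorem.

\begin{theorem}[Stability of heavy molecules]\label{thm:main}
Every neutral molecule with $K$ nuclei satisfying \eqref{eq:heavy} is stable.
\end{theorem}

\begin{remark}[Physical masses]
Real nuclei have $M_k\ge1800Z_k$. Already for $M_k\ge Z_k$, condition \eqref{eq:heavy} holds whenever $\min_kZ_k\ge\max(C_K,C_K^3)$. The ratios of the charges are arbitrary, and nothing is assumed about the degeneracy, the shape or the multipole moments of the fragments.
\end{remark}

\begin{remark}
We do not compute $C_K$. The value given by the proof is certainly far beyond the periodic table, so Theorem~\ref{thm:main} is a statement about large charges. We also do not know whether $C_K$ can be chosen independent of $K$.
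\end{remark}

\begin{remark}[Method]
We confine each nucleus to a ball of radius $Z_k^{-1/3}$ and keep its kinetic energy. This costs only $O(Z_k^{2/3}/M_k)$. We then prove screening estimates for the confined system. The strategy of bounding the screened field by Sommerfeld's $r^{-4}$ law comes from \cite{So03,OA}. From \cite{OA} we also take the comparison of arbitrary states with a minimum over all electron numbers, the use of the conditional states left after deleting electrons, and the order of the deletion and insertion steps in Lemma~\ref{lem:gap}. The theorems of \cite{OA} concern clamped nuclei, and those on neutral ground states concern atoms, so we prove everything we need. The final trial state is of the Lieb--Thirring type \cite{LT86}. To make the bound uniform we displace only outer electrons, by a local distortion as in \cite{Hu}, and we replace the average over rotations by the minimum principle behind Earnshaw's theorem.
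\end{remark}

\subsection*{Notation}
Constants $c,C>0$ depend only on $K$ unless stated otherwise. We write $\av{\,\cdot\,}$ for the expectation in the state under consideration and $\cN(\Omega)$ for the number of electrons in $\Omega\subset\R^3$. We use the IMS formula, Newton's theorem, and the Lieb--Thirring inequality $\operatorname{Tr}(-\Delta-W)_-\le C\int_{\R^3}W_+^{5/2}$ \cite{LT75}. If the particles of two wave functions lie in disjoint regions of $\R^3$, then imposing the statistics on their product does not change its Rayleigh quotient. We do this without comment.

\section{The confined molecule}

\subsection{Definition of the model}
Fix at most $K$ nuclei, with total charge $Z$, and arbitrary points $R_k\in\R^3$. Let $\ell_k=Z_k^{-1/3}$ and $\ell=\max_k\ell_k$. We assume throughout that $\ell\le1/8$. We impose Dirichlet conditions which restrict the nuclei to the set where $|X_k-R_k|<\ell_k$ for all $k$, up to a permutation of identical nuclei. Let $\cE(N)$ be the ground state energy of \eqref{eq:H} under this constraint.

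\begin{lemma}\label{lem:conf}
Let $A$ be the neutral cluster with these nuclei. The points $R_k$ can be chosen so that $\cE(Z)\le E(A)+C\sum_kZ_k^{2/3}/M_k$.
\end{lemma}

\begin{proof}
Take a real $h\in C_c^\infty(B(0,1))$ with $\int h^2=1$, and let $F_R(X)^2$ be the average of $\prod_k\ell_k^{-3}h((X_k-R_k)/\ell_k)^2$ over the permutations of identical nuclei. Then $\int F_R^2\,dR=1$ and, by Cauchy--Schwarz, $\int|\nabla_{X_k}F_R|^2dR\le C\ell_k^{-2}$. Apply the IMS formula to an approximate minimizer for $E(A)$.
\end{proof}

All estimates below are uniform in the points $R_k$ and in the masses. The energy $\cE(N)$ is nonincreasing, since an electron can be sent to infinity. Dropping the repulsions gives $\cE(N)\ge-CZ^2N^{1/3}$. Hence
\[
\cE_*=\min_{N\ge0}\big(\cE(N)+N-Z\big)
\]
is attained, and the quadratic form
\[
Q(\psi)=\langle\psi,(H+N-Z-\cE_*)\psi\rangle
\]
is nonnegative for every electron number. A \emph{state} is a normalized vector $\psi$ in the form domain, for some $N$. We call $\delta=Q(\psi)$ its \emph{excess}.

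The local scales of length and energy are
\[
t(x)=\min_k\big(|x-R_k|+\ell_k\big),\qquad \kappa(x)=\max\big(t(x)^{-4},1\big).
\]
The function $t$ is $1$-Lipschitz, and $t\kappa\ge1$, $t^2\kappa\ge1$. Since $t(X_k)\le2\ell_k$,
\begin{equation}\label{eq:near}
|X_k-z|\le t(z)/2\quad\Longrightarrow\quad Z_k\le64\,t(z)^{-3}.
\end{equation}
The electrostatic potential of all the particles is the multiplication operator
\[
V(z)=\sum_k\frac{Z_k}{|z-X_k|}-\sum_j\frac1{|z-x_j|}.
\]
Let $\Vs(z)$ be its average over the sphere of radius $t(z)/4$ about $z$, and let
\[
S(z)=\sum_{k:\,|z-X_k|<t(z)/4}\frac{Z_k}{|z-X_k|}.
\]
Newton's theorem gives
\begin{equation}\label{eq:newton}
V(z)\le\Vs(z)+S(z)-\sum_j\Big(\frac1{|z-x_j|}-\frac4{t(z)}\Big)_+ .
\end{equation}
By \eqref{eq:near}, $S$ vanishes on $\{t>4\ell\}$, and in every configuration
\begin{equation}\label{eq:S}
\int_{B(z,3t(z)/4)}S^p\le Ct(z)^{3-4p},\qquad p\in\{1,5/2\}.
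\end{equation}

\subsection{Removal of one electron}
Let $\psi$ be a state with $N\ge1$, let $\theta:\R^3\to[0,1]$ be Lipschitz, and put $n=\sum_j\theta(x_j)^2$. Let $n_0\ge0$ and $n_1>0$ be numbers such that $n+n_0\ge n_1$ on the support of $\psi$. We define vectors with $N-1$ electrons by
\[
\psi_x=\sqrt N\,\theta(x)\big((n+n_0)^{-1/2}\psi\big)(\,\cdot\,,x),
\]
where $x$ is the variable of the last electron. Its spin is summed in all integrals. Set
\[
m=\int\|\psi_x\|^2dx,\qquad T=\int\|\nabla_x\psi_x\|^2dx,\qquad Q'=\int Q(\psi_x)\,dx,
\]
\[
J=\frac1{n_1}\Big\langle\sum_j|\nabla\theta(x_j)|^2\Big\rangle,\qquad [W]=\int\langle\psi_x,W(x)\psi_x\rangle\,dx .
\]
Note that $m\le1$, with equality if $n_0=0$. In $[V]$ the potential is that of the remaining particles.

\begin{lemma}\label{lem:remove}
We have
\begin{equation}\label{eq:remove}
T+Q'+m\le\delta+J+[V].
\end{equation}
If $W\ge0$ depends only on $x$ and on the nuclear positions, then
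\begin{equation}\label{eq:LT}
[W]\le\frac T2+\frac C{n_1}\Big\langle\int_{\supp\theta}W^{5/2}dx\Big\rangle .
\end{equation}
In particular $T\ge c\,(n_1/|\supp\theta|)^{2/3}$ if $n_0=0$.
\end{lemma}

\begin{proof}
Let $v=(\sqrt{n_0},\theta(x_1),\dots,\theta(x_N))$ and $(F_0,\dots,F_N)=v/|v|$. Then $\sum_i|\nabla F_i|^2\le|\nabla v|^2/|v|^2$, so the IMS error of this partition is at most $J$. We drop the term $Q(F_0\psi)\ge0$. In the term with $F_i$, $i\ge1$, we write $H$ as the sum of $-\Delta_{x_i}-V(x_i)$ and the Hamiltonian of the other particles. This gives \eqref{eq:remove}.

For fixed nuclear variables $X$, the one-electron density matrix $\gamma_X$ of $(n+n_0)^{-1/2}\psi$ is at most $\|\psi(X,\cdot)\|^2/n_1$, by the Pauli principle. The Lieb--Thirring inequality applied to $\theta\gamma_X\theta$ gives \eqref{eq:LT}. For the last claim, take $W$ constant and optimize.
\end{proof}

\section{Screening estimates}

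\subsection{Upper bound on the potential}

\begin{proposition}\label{prop:up}
For every state and every $z\in\R^3$, with $t=t(z)$ and $\kappa=\kappa(z)$,
\begin{align}
\av{\Vs(z)}&\le C\kappa^{1/6}(\kappa+\delta)^{5/6},\label{eq:up}\\
\av{\cN(B(z,3t/4))}&\le Ct(\kappa+\delta),\label{eq:count}\\
\av{V(z)}&\le C(1+\delta)/t\qquad\text{if }t\ge1.\label{eq:far}
\end{align}
\end{proposition}

\begin{proof}
Call $\Lambda\ge1$ admissible if, with $\bar\kappa=\Lambda\kappa(z)$,
\begin{equation}\label{eq:adm}
\av{\Vs(z)}\le\bar\kappa^{1/6}(\bar\kappa+\delta)^{5/6}
\end{equation}
for all $z$ and all states, with any number of electrons. Since $\Vs\le4Z/t\le4Z\kappa$, the number $4Z$ is admissible. We will show that if $\Lambda$ is admissible and exceeds a constant depending only on $K$, then $\Lambda/2$ is admissible. The constants below do not depend on $\Lambda$. By Young's inequality, \eqref{eq:adm} implies
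\begin{equation}\label{eq:young}
\langle\varphi,\Vs(z)\varphi\rangle\le C\bar\kappa\|\varphi\|^2+\tfrac12Q(\varphi)
\end{equation}
for every vector $\varphi$ in the form domain.

\smallskip
\emph{Step 1: The number of electrons.} Fix a state with $N\geq1$ and let
\[
\beta=\sup_z\frac{\av{\cN(B(z,t(z)/80))}}{t(z)(\Lambda\kappa(z)+\delta)}\le N .
\]
Take $\theta=1$ on $B(z,t/80)$, supported in $B(z,t/40)$, with $|\nabla\theta|\le C/t$. Apply Lemma~\ref{lem:remove} with $n_0=n_1=Lt\kappa$, where $L\ge1$. Covering $\supp\theta$ by a bounded number of the balls in the definition of $\beta$, we find
\[
J\le\frac{C\beta(\bar\kappa+\delta)}{Lt^2\kappa}\le\frac{C\beta(\bar\kappa+\delta)}L .
\]
If $x,x_j\in\supp\theta$, then $|x-x_j|^{-1}-4/t(x)\ge15/t$. Hence \eqref{eq:newton} gives
\[
[V]\le[\Vs]+[S]-\frac{15}t\av{\frac{n(n-1)}{n+n_0}}\le[\Vs]+[S]-\frac{15}t\big(\av n-n_0-1\big).
\]
We have $[\Vs]\le C\bar\kappa+Q'/2$ by \eqref{eq:young}, and $[S]\le T/2+C\kappa$ by \eqref{eq:LT} and \eqref{eq:S}. So \eqref{eq:remove} yields $\av n\le n_0+1+Ct(\bar\kappa+\delta+J)$. Taking the supremum over $z$ gives $\beta\le CL+C\beta/L$, and thus $\beta\le C$ for a suitable $L$. By another covering,
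\begin{equation}\label{eq:countA}
\av{\cN(B(z,3t/4))}\le Ct(\bar\kappa+\delta).
\end{equation}

\smallskip
\emph{Step 2: Insertion of electrons.} Let $t=t(z)\le2$. For a small $\eta>0$, put
\[
D=1+\delta/\bar\kappa,\qquad b^3=\frac{\eta t^2}{\bar\kappa D},\qquad p=\lceil D^{1/6}/\eta\rceil .
\]
Since $\bar\kappa\ge\Lambda t^{-4}$, we have $b\le t/8$ and
\begin{equation}\label{eq:b}
b^{-2}\le\eta^{-2/3}\Lambda^{-1/3}\bar\kappa D^{2/3}.
\end{equation}
For $y$ in the shell $t/3\le|y-z|\le t/2$, choose functions $F_y,G_y$ of $\min_j|x_j-y|$ with $F_y^2+G_y^2=1$, such that $F_y=0$ when this minimum is at most $b$ and $G_y=0$ when it is at least $2b$. The minimum is $1$-Lipschitz on $\R^{3N}$, so we can arrange that
\[
Q(F_y\psi)+Q(G_y\psi)\le\delta+Cb^{-2}.
\]

The vector $F_y\psi$ has no electron in $B(y,b)$. Add to it a Slater determinant of $p$ electrons in disjoint balls of radius $cbp^{-1/3}$ inside $B(y,b)$. Their kinetic energy, their repulsion and their number are all at most $Cp^2/b^2$. Use $Q\ge0$ for the new vector, and average over the rotations of the determinant about $y$. Newton's theorem gives
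\[
\av{F_y^2\,(V(y)-S(y))}\le\delta/p+Cp/b^2 .
\]
For $G_y\psi$ we use \eqref{eq:newton} and \eqref{eq:adm}, which give
\[
\av{G_y^2\,(V(y)-S(y))}\le C\big(\bar\kappa\|G_y\psi\|^2\big)^{1/6}\big(\bar\kappa+\delta+b^{-2}\big)^{5/6}.
\]
Now average over $y$ in the shell. By \eqref{eq:countA}, the average of $\|G_y\psi\|^2$ is at most $C(b/t)^3t\bar\kappa D=C\eta$. By Newton's theorem, \eqref{eq:near} and \eqref{eq:S}, the average of $V(y)-S(y)$ is at least $\Vs(z)-C\kappa$. If $\Lambda\ge\eta^{-2}$, we conclude from \eqref{eq:b} that
\[
\av{\Vs(z)}\le C\big(\Lambda^{-1}+\eta^{1/6}+\eta^{-5/3}\Lambda^{-1/3}\big)\bar\kappa D^{5/6}.
\]
For $\eta$ small and then $\Lambda$ large, the right side is at most $\frac12\bar\kappa D^{5/6}\le(\bar\kappa/2)^{1/6}(\bar\kappa/2+\delta)^{5/6}$.

\smallskip
\emph{Step 3: Large distances.} The function $\av V$ is subharmonic on $\{t>1\}$, continuous up to the boundary, and zero at infinity. It is therefore bounded there by the supremum of $\av{\Vs}_+$ over $\{t=1\}$. So the conclusion of Step 2 extends to $t(z)>2$, and $\Lambda/2$ is admissible. By iteration, some $\Lambda\le C$ is admissible. This proves \eqref{eq:up} and \eqref{eq:count}. Finally, \eqref{eq:far} follows by comparing $\av V$ on $\{t>1\}$ with $C(1+\delta)\sum_k|x-R_k|^{-1}$.
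\end{proof}

From now on \eqref{eq:young} holds with $\kappa$ in place of $\bar\kappa$. We record two consequences. By a covering, for every $r>0$,
\begin{equation}\label{eq:shell}
\av{\cN(\{r\le t\le2r\})}\le Cr(r^{-4}+1+\delta).
\end{equation}
If $\theta$ in Lemma~\ref{lem:remove} is supported in $\{t\ge r\}$, where $4\ell<r\le1$, then $[V]\le[\Vs]$ and hence
\begin{equation}\label{eq:outer}
T+Q'\le C(\delta+J+r^{-4}).
\end{equation}

\subsection{Lower bound on the potential}
The next result says that the inner electrons cannot screen the nuclei completely.

\begin{proposition}\label{prop:low}
There is $c_0>0$ such that the following holds for every state $\psi$ and every $r>0$ with $r^4(1+\delta)\le c_0$. First,
\begin{equation}\label{eq:lowi}
N<Z+2\av{\cN(\{t>r\})}.
\end{equation}
Second, if $\ell\le r$ and $t(z)=1$, then for every $k$
\begin{equation}\label{eq:lowii}
\Big\langle\sum_{j:\,t(x_j)>r}\frac1{\max(|z-x_j|,1/4)}\Big\rangle\ge\frac{c\,r^{-3}}{|z-R_k|}-C(1+\delta).
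\end{equation}
\end{proposition}

\begin{proof}
We use a small parameter $\eta$, fixed in Step 4. The constants $c,C$ in Steps 1--4 do not depend on it, and $c_0$ is small in terms of $\eta$.

\smallskip
\emph{Step 1: Fixing the local electron numbers.} Let $s(x)=\eta^3t(x)$. Choose a maximal family of points $y_\alpha\in\{t\le2r\}$ such that the balls $B(y_\alpha,s_\alpha/3)$ are disjoint, where $s_\alpha=s(y_\alpha)$. The family is finite, and the balls $B_\alpha=B(y_\alpha,s_\alpha)$ cover $\{t\le2r\}$. Each dyadic interval contains at most $C\eta^{-9}$ of the values $t(y_\alpha)$. Take $\theta_\alpha=1$ on $3B_\alpha$, supported in $4B_\alpha$, with $0\le\theta_\alpha\le1$ and $|\nabla\theta_\alpha|\le C/s_\alpha$. Put
\[
n_\alpha=\sum_j\theta_\alpha(x_j)^2,\qquad\mu_\alpha=\eta\,s_\alpha^3\,t(y_\alpha)^{-6}.
\]
Let $h$ be smooth and supported in $[-1,1]$, with $\sum_{i\in\mathbb Z}h(\cdot-i)^2=1$. We split $\psi$ by the quadratic partition of unity
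\[
\prod_\alpha h\big(\log(n_\alpha+\mu_\alpha)-i_\alpha\big),\qquad i_\alpha\in\mathbb Z .
\]
Since $|\nabla n_\alpha|^2\le Cn_\alpha/s_\alpha^2$, the IMS error is at most
\[
C\sum_\alpha\frac1{s_\alpha^2\mu_\alpha}=C\eta^{-16}\sum_\alpha t(y_\alpha)\le C\eta^{-25}r\le1 .
\]
Call a nonzero piece \emph{good} if, after normalization, its excess is at most $2(\delta+1)$. Since $Q\ge0$, the good pieces carry at least half of the total mass.

In Steps 2--4 we work in one normalized good piece. On $\{t\le2r\}$ we have $\kappa=t^{-4}$, and the excess is at most $\eta\kappa$. There are numbers $\nu_\alpha$ such that, on the support of the piece,
\[
\nu_\alpha\le n_\alpha+\mu_\alpha\le8\nu_\alpha .
\]

\smallskip
\emph{Step 2: Smeared charges.} Spread each electron with $t(x_j)\le r$ uniformly over $B(x_j,s(x_j))$, and let $\sigma$ be the resulting mean density. It vanishes outside $\{t\le2r\}$, and
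\[
\sigma\le C\sigma_\alpha\ \text{ on }B_\alpha,\qquad\text{where }\sigma_\alpha=\nu_\alpha/s_\alpha^3 .
\]
Spread a nucleus at $X$ according to the probability density $g_X$ proportional to
\[
\big(|x-X|+s(X)\big)^{-5/2}\,\mathbf 1\big(|x-X|\le\eta t(X)\big).
\]
The integral of this function is at most $C(\eta t(X))^{1/2}$. Set
\[
\zeta=\Big\langle\sum_kZ_kg_{X_k}\Big\rangle,\qquad u=(\zeta-\sigma)*|x|^{-1}.
\]
We claim the Thomas--Fermi type inequality
\begin{equation}\label{eq:TF}
\sigma\le Cu_+^{3/2}+C\eta^{3/10}(t^{-6}+\zeta).
\end{equation}

\smallskip
\emph{Step 3: Proof of \eqref{eq:TF}.} Fix $x_0\in B_\alpha\cap\{t\le2r\}$, and write $t,s,\kappa$ for the values at $x_0$. Call a nucleus \emph{near} if $|X_k-x_0|<t/2$, and let $V^0$ be $V$ without the near nuclei. Let $f_0$ be the average of $\av{V^0}$ over $B(x_0,\eta t)$, and let
\[
f_1=\Big\langle\sum_{k\text{ near}}\frac{Z_k}{\max(|x_0-X_k|,\eta t(X_k))}\Big\rangle .
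\]
On $B(x_0,t/8)$ the function $V^0$ is subharmonic, and $V^0\le V-S\le\Vs$. Thus $f_0\le C\kappa$ by \eqref{eq:up}. Also $0\le f_1\le C\kappa/\eta$ by \eqref{eq:near}. We first show that
\begin{equation}\label{eq:TF0}
\sigma(x_0)^{5/3}\le C(f_0+f_1)_+^{5/2}+C\eta^{1/2}\kappa\big(t^{-6}+\zeta(x_0)\big).
\end{equation}

If $\nu_\alpha<2\mu_\alpha$, then $\sigma_\alpha\le C\eta t^{-6}$ and \eqref{eq:TF0} is clear. Otherwise we apply Lemma~\ref{lem:remove} with $\theta=\theta_\alpha$, $n_0=0$ and $n_1=\nu_\alpha/2$. Then $T\ge c\sigma_\alpha^{2/3}$. By \eqref{eq:count}, $J\le C\eta^{-16}t^2\kappa\le\eta\kappa$. It remains to bound $[V]$.

Let $x\in\supp\theta_\alpha$, so that $|x-x_0|\le6s$. By \eqref{eq:young}, the function
\[
y\mapsto C\kappa\|\psi_x\|^2+Q(\psi_x)-\langle\psi_x,V^0(y)\psi_x\rangle
\]
is nonnegative and superharmonic on $B(x_0,t/8)$. Its value at $x$ is at least its average over $B(x,\eta t+6s)$. This is at least $1-\varepsilon$ times its average over $B(x_0,\eta t)$, where $1-\varepsilon=(1+6\eta^2)^{-3}$. Now integrate in $x$. The potential of the removed electron has average at most $2/(\eta t)\le\eta\kappa$ over $B(x_0,\eta t)$. Since $n_0=0$, we obtain
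\[
[V^0]\le(1-\varepsilon)f_0+C\eta\kappa+\varepsilon Q'.
\]

Next consider a near nucleus with $|x_0-X_k|>\eta t(X_k)$. Its potentials at $x$ and at $x_0$ differ by at most $CZ_ks/(\eta t)^2\le C\eta\kappa$. Let $W$ be the potential of the other near nuclei. Then $[V-V^0]\le f_1+C\eta\kappa+[W]$. By \eqref{eq:near} and the definition of $g_X$,
\[
\Big\langle\int_{4B_\alpha}W^{5/2}\Big\rangle\le Cs^3(\eta t)^{1/2}\Big\langle\sum_kZ_k^{5/2}g_{X_k}(x_0)\Big\rangle\le Cs^3\eta^{1/2}\kappa\,\zeta(x_0).
\]
We insert these bounds in \eqref{eq:remove} and \eqref{eq:LT}, and use $\varepsilon f_1\le C\eta\kappa$. The result is
\[
c\,\sigma_\alpha^{2/3}\le(f_0+f_1)_++C\eta\kappa+C\eta^{1/2}\kappa\,\zeta(x_0)/\sigma_\alpha .
\]
Multiplying by $\sigma_\alpha$ and using Young's inequality gives \eqref{eq:TF0}.

Now integrate \eqref{eq:TF0}, as a function of the base point, over $B(x_0,t/8)\cap\{t\le2r\}$. By \eqref{eq:near} and Jensen's inequality, the integrals of $f_1^{5/2}$ and of $\zeta$ are at most $Ct^{-7}$ and $Ct^{-3}$. Hence $\int_{B(x_0,t/8)}\sigma^{5/3}\le Ct^{-7}$.

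By Newton's theorem, the nuclei contribute at least as much to $u(x_0)$ as to $f_0+f_1$. The same is true of the electrons outside $B(x_0,\eta t)$, while those inside contribute a negative amount to $f_0$. H\"older's inequality therefore gives
\[
f_0+f_1\le u(x_0)+\int_{B(x_0,2\eta t)}\frac{\sigma(y)}{|x_0-y|}\,dy\le u(x_0)+C\eta^{1/5}\kappa .
\]
Together with \eqref{eq:TF0} and $\kappa^{3/5}=(t^{-6})^{2/5}$, this proves \eqref{eq:TF}.

\smallskip
\emph{Step 4: Comparison.} Let $f(\rho)=\rho^{-1}(1+\sqrt\rho)^{-6}$. A calculation gives
\[
\rho^{-1}(\rho f)''\ge\rho^{-2}(1+\sqrt\rho)^{-8}\ge f^{3/2}.
\]
So $w_k(x)=\ell_k^{-4}f(|x|/\ell_k)$ satisfies $\Delta w_k\ge w_k^{3/2}$ away from the origin, where it has the singularity $Z_k/|x|$. Put $w=\av{\sum_kg_{X_k}*w_k}$. Each nucleus is spread within distance $2\ell_k$ of its point $R_k$. From this and Jensen's inequality we get
\[
w\ge c\,t^{-4},\qquad\Delta w\ge K^{-1/2}w^{3/2}-4\pi\zeta
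\]
in the sense of distributions. Let $\lambda>0$. On the open set $\{u<\lambda w\}$, \eqref{eq:TF} implies
\[
\Delta(\lambda w-u)\ge\big(\lambda K^{-1/2}-C\lambda^{3/2}-C\eta^{3/10}\big)w^{3/2}+\big(4\pi(1-\lambda)-C\eta^{3/10}\big)\zeta .
\]
We fix $\lambda$, and then $\eta$, so that the right side is nonnegative. The functions $u$ and $w$ are continuous and vanish at infinity. By the maximum principle,
\begin{equation}\label{eq:sommerfeld}
u\ge\lambda w\ge c\,t^{-4}\qquad\text{on }\R^3 .
\end{equation}

\smallskip
\emph{Step 5: Conclusion.} Outside a large ball $u$ is positive and harmonic, so it is bounded below by a positive multiple of $|x|^{-1}$. Thus $\int\sigma<Z$. This means that $N<Z+\av{\cN(\{t>r\})}$ in every good piece, and \eqref{eq:lowi} follows.

If $\ell\le r$, then $|x-R_k|\ge r$ on $\{t\ge2r\}$. As $u$ is superharmonic on $\{t>2r\}$, \eqref{eq:sommerfeld} gives $u(x)\ge cr^{-3}/|x-R_k|$ there. In a good piece the left side of \eqref{eq:lowii} equals $u(z)-\av{\Vs(z)}$, and in the other pieces it is nonnegative. So \eqref{eq:lowii} follows from \eqref{eq:up}.
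\end{proof}

\section{Proof of Theorem \ref{thm:bind}}

In this section \eqref{eq:outer} and \eqref{eq:lowii} are used at finitely many radii, all depending only on $K$. We take $C_K$ in \eqref{eq:heavy} so large that $4\ell$ is smaller than all of them.

\subsection{Localization of the neutral cluster}
Let $\delta_N=\cE(N)+N-Z-\cE_*$. Let $\cE_L(N)$ be the ground state energy when the electrons are also confined to $\{t<L\}$ by Dirichlet conditions. It is attained, and it tends to $\cE(N)$ as $L\to\infty$. We will use the $1$-Lipschitz function $\tau=\max_jt(x_j)$.

\begin{lemma}\label{lem:tail}
Let $N\ge1$, $\delta_N\le d$ and $\cE(N-1)-\cE(N)\ge\gamma$, where $0<\gamma\le1$. With constants depending also on $d$ and $\gamma$, we have for $L\ge C$
\[
\cE_L(N)\le\cE(N)+Ce^{-cL}.
\]
Every minimizer for $\cE_L(N)$ then has excess at most $d+1$ and satisfies $\av{\cN(\{t\ge r\})}\le Cr^{-3}$ for $0<r\le1$.
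\end{lemma}

\begin{proof}
We claim that, for a large constant $L_0$, every state supported in $\{\tau\ge L_0\}$ has $\av H\ge\cE(N)+\gamma/2$. We may assume that its excess is at most $d+1$. Apply Lemma~\ref{lem:remove} with $n_0=0$, $n_1=1$, $\theta=1$ on $\{t\ge L_0\}$ and $\theta=0$ on $\{t\le L_0/2\}$. We have $J\le C/L_0$ by \eqref{eq:shell}, and $[V]\le C(1+Q')/L_0$ by \eqref{eq:far}. So \eqref{eq:remove} gives first $Q'\le C$, and then
\[
\delta_{N-1}+1\le Q'+1\le\delta+C/L_0 .
\]
This says that $\cE(N-1)\le\av H+C/L_0$, and the claim follows.

We continue with Agmon's argument. Let $\Psi$ be a minimizer for $\cE_{L'}(N)$, where $\cE_{L'}(N)\le\cE(N)+\gamma/4$. For real Lipschitz $\phi$,
\begin{equation}\label{eq:agmon}
\big\langle\phi(\tau)\Psi,(H-\cE_{L'}(N))\phi(\tau)\Psi\big\rangle\le\|\phi'(\tau)\Psi\|^2 .
\end{equation}
Take $\phi=(e^{a\tau}-e^{aL_0})_+$ with $a=\sqrt\gamma/4$. The claim gives $\|\phi(\tau)\Psi\|\le\frac12\|e^{a\tau}\Psi\|$, whence $\|e^{a\tau}\Psi\|\le2e^{aL_0}$. Next take for $\phi$ a cut-off between $L-1$ and $L$, and let $L'\to\infty$. This proves the bound on $\cE_L(N)$.

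We may therefore take $L'=L$ as soon as $L\ge C$. By \eqref{eq:agmon}, the normalization of $e^{a\tau}\Psi$ has bounded excess. Applying \eqref{eq:shell} to it, we see that the mean number of electrons of $\Psi$ in $\{\rho\le t\le2\rho\}$ is at most $C\rho e^{-2a\rho}$ for $\rho\ge1$. For $\rho\le1$ we apply \eqref{eq:shell} to $\Psi$ itself. A dyadic sum ends the proof.
\end{proof}

\begin{lemma}\label{lem:gap}
We have $\delta_Z\le C$ and $\cE(Z-1)-\cE(Z)\ge c$.
\end{lemma}

\begin{proof}
Averaging \eqref{eq:far} over large spheres gives, for all $N$,
\begin{equation}\label{eq:pos}
Z-N\le C(1+\delta_N).
\end{equation}
Choose $N_*$ with $\delta_{N_*}=0$. Then $N_*\ge Z-C\ge1$ and $\cE(N_*-1)-\cE(N_*)\ge1$. Lemma~\ref{lem:tail} and \eqref{eq:lowi}, with $2r^4=c_0$, show that $N_*\le Z+C$. If $N_*\le Z$, then $\delta_Z\le Z-N_*\le C$ because $\cE$ is nonincreasing.

If $N_*>Z$, it suffices to show that $N>Z$ and $\delta_N\le d$ imply $\delta_{N-1}\le C(d)$, since this is needed only a bounded number of times. Take a state with $N$ electrons and excess at most $d+1$. Split it by IMS into two pieces supported in $\{\tau\le r\}$ and in $\{\tau\ge r/2\}$. One of them has mass at least $1/2$, and its excess after normalization is at most $d'=2(d+1)+Cr^{-2}$. Choose $r=r(d)$ so that $r^4(1+d')\le c_0$. By \eqref{eq:lowi} this piece cannot be the first one. To the second one we apply \eqref{eq:outer}, with $n_0=0$, $n_1=1$, $\theta=1$ on $\{t\ge r/2\}$ and $\theta=0$ on $\{t\le r/4\}$. Bounding $J$ by \eqref{eq:shell}, we get $\delta_{N-1}\le Q'\le C(d)$. Thus $\delta_Z\le C$ in all cases.

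Let $N_1$ be the smallest $N$ with $\cE(N)\le\cE(Z)+1$. For $N_1\le N\le Z$ we have $\delta_N\le\delta_Z+1$, so $N_1\ge Z-C\ge1$ by \eqref{eq:pos}. Since $\cE(N_1-1)-\cE(Z)>1$, one of these $N$ satisfies $\cE(N-1)-\cE(N)\ge c$. It remains to show that, for $N<Z$, a gap $\gamma$ at $N$ implies a gap $\gamma'(\gamma)>0$ at $N+1$.

Consider a minimizer for $\cE_L(N)$. Its mean potential $\av V$ is harmonic on $\{t>L\}$ and is asymptotic to $(Z-N)/|x|$. Let $v$ be the maximum of $\av V_+$ on $\{t=2L\}$. By the maximum principle, $\av V\le2Lv\sum_k|x-R_k|^{-1}$ on $\{t\ge2L\}$. Hence $v\ge1/(2KL)$. Add one electron in a radial orbital of radius $L/2$, centered where the maximum is attained. By Lemma~\ref{lem:tail},
\[
\cE(N+1)\le\cE(N)+Ce^{-cL}+\frac C{L^2}-\frac1{2KL}.
\]
Choosing $L=L(\gamma)$ large ends the proof.
\end{proof}

Lemma~\ref{lem:tail} now applies to $N=Z$, with constants depending only on $K$. From here on $L\ge C$, and $\Psi$ is a real-valued minimizer for $\cE_L(Z)$.

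\begin{lemma}\label{lem:val}
There are constants $r_1,D>0$ such that, for every $k$, the mean number of electrons of $\Psi$ in
\[
\Omega_k=\{x:\ t(x)\ge r_1,\ |x-R_k|\le D\}
\]
is at least $1$.
\end{lemma}

\begin{proof}
The set $\{t<1\}$ is covered by $K$ unit balls, so there is $z$ with $t(z)=1$ and $|z-R_k|\le2K+1$. For small $r$, the left side of \eqref{eq:lowii} is then at least $cr^{-3}-C$. By Lemma~\ref{lem:tail}, the electrons at distance more than $D'$ from $z$ contribute at most $Cr^{-3}/D'$. Each of the others contributes at most $4$. Choose $D'$ large, then $r=r_1$ small, and put $D=D'+2K+1$.
\end{proof}

\subsection{Dipole excitations}
Fix $k$. Let $0\le\chi_k\le1$ be smooth, equal to $1$ on $\Omega_k$, and supported in
\[
\Omega'_k=\{x:\ t(x)\ge r_1/2,\ |x-R_k|\le2D\},
\]
with derivatives bounded by constants. Assume $L\ge4D$. For $p=1,2,3$ we define
\[
\Phi_{kp}=\sum_j\Big(\chi_k(x_j)\,\partial_{x_{j,p}}+\frac12(\partial_p\chi_k)(x_j)\Big)\Psi .
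\]
Since $\Psi$ is real, $\langle\Psi,\Phi_{kp}\rangle=0$.

\begin{lemma}\label{lem:dip}
The vector $\Phi_{kp}$ belongs to the Dirichlet form domain, and
\[
\|\Phi_{kp}\|^2+\big\langle\Phi_{kp},(H-\cE_L(Z))\Phi_{kp}\big\rangle\le C .
\]
\end{lemma}

\begin{proof}
Take $\theta=1$ on $\Omega_k'$, supported in $\{t\ge r_1/4,\ |x-R_k|\le3D\}$, with bounded gradient. Let $n=\sum_j\theta(x_j)^2$. Since $|\nabla n|^2\le Cn$, the IMS identity for the eigenfunction $\Psi$ shows that the normalization of $(1+n)^{i/2}\Psi$ has bounded excess for $i=0,1,2$. By \eqref{eq:shell} we get $\av{(1+n)^{i+1}}\le C\av{(1+n)^i}$, and so $\av{(1+n)^2}\le C$. Now apply \eqref{eq:outer} to the normalization of $(1+n)\Psi$, with $n_0=n_1=1$. Again $J\le C$ by \eqref{eq:shell}. The bound on $T$ gives
\begin{equation}\label{eq:kin}
\int(1+n)\sum_j\mathbf 1_{\Omega_k'}(x_j)\big(|\nabla_{x_j}\Psi|^2+|\Psi|^2\big)\le C .
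\end{equation}
By Cauchy--Schwarz, $\|\Phi_{kp}\|\le C$.

Let $v$ be a smooth vector field supported in $\Omega_k'$. Let $U_\varepsilon$ be the unitary operator which composes each electron variable with the flow of $v$ at time $\varepsilon$ and multiplies by the square root of the Jacobian. It preserves the form domain and the nuclear kinetic energy. After a change of variables, $e_v(\varepsilon)=\langle U_\varepsilon\Psi,HU_\varepsilon\Psi\rangle$ is seen to be smooth. Indeed, the $\varepsilon$-derivatives of each transformed Coulomb term are bounded by a multiple of the original term.

Let $T_v(\varepsilon)$ be the electronic kinetic part of $e_v$, and let $\mathcal L_v=\sum_jv(x_j)\cdot\nabla_{x_j}$. Since $\Psi$ is a minimizer,
\begin{equation}\label{eq:var}
0=e_v'(0)=T_v'(0)-\av{\mathcal L_v\cW},\qquad e_v''(0)=T_v''(0)+\av{\mathcal L_v^2\cW}.
\end{equation}
The kinetic energy of the $j$th electron is modified only where $x_j\in\Omega'_k$. So \eqref{eq:kin} bounds $T_v'(0)$ and $T_v''(0)$ by a constant depending only on $K$ and on finitely many derivatives of $v$.

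The potential terms involve all the charges, but they cancel. Write $\chi=\chi_k$, let $v_p$ be $\chi$ times the $p$th unit vector, and let $v_0=\chi\nabla\chi$. For two electrons at $x\ne y$,
\[
\Big(\sum_{p=1}^3\mathcal L_{v_p}^2-\mathcal L_{v_0}\Big)\frac1{|x-y|}=\big(\chi(x)-\chi(y)\big)^2\Delta_x\frac1{|x-y|}=0 .
\]
The same holds when $y$ is a nucleus, with $\chi(y)$ replaced by $0$. Hence $\sum_p\mathcal L_{v_p}^2\cW=\mathcal L_{v_0}\cW$, and \eqref{eq:var} gives
\[
\sum_{p=1}^3e_{v_p}''(0)=\sum_{p=1}^3T_{v_p}''(0)+T_{v_0}'(0)\le C .
\]
Each term on the left is nonnegative, so each is bounded. For $v=v_p$, the quotient $(U_\varepsilon\Psi-\Psi)/\varepsilon$ converges to $\Phi_{kp}$ in $L^2$. The form of $H-\cE_L(Z)$ takes on it the value $(e_v(\varepsilon)-e_v(0))/\varepsilon^2$. The lemma follows by lower semicontinuity.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:bind}}
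Choose points $R_k^A$ and $R_l^B$ by Lemma~\ref{lem:conf}, and make the above construction for both clusters with the same $L$. We translate $B$ by a vector $a$ in the closure of
\[
\mathcal O=\{a\in\R^3:\ |R_k^A-R_l^B-a|>3L\ \text{ for all }k,l\}.
\]
The two clusters then occupy separated regions. Let $I_a$ be their Coulomb interaction. For each of the at most $9K^2$ indices $\omega=(k,l,p,q)$, consider
\[
\Xi_\omega=\Psi^A\otimes\Psi^B\pm\lambda\,\Phi_{kp}^A\otimes\Phi^B_{lq},\qquad\lambda>0 .
\]
Let $Y(a)$ and $Y_\omega(a)$ be the quadratic form of $I_a$ on the first and on the second tensor product. Let $P_\omega(a)$ be its matrix element between them. Two integrations by parts give
\[
P_\omega(a)=\frac14\iint(\chi_k^A\rho^A)(x)\,(\chi_l^B\rho^B)(y)\,\partial_{x_p}\partial_{y_q}\frac1{|x-y-a|}\,dx\,dy,
\]
where $\rho^A,\rho^B$ are the electron densities of $\Psi^A,\Psi^B$. Let $\cE_L^A,\cE_L^B$ be the energies of these two states. With the favorable sign in $\Xi_\omega$, Lemma~\ref{lem:dip} yields
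\begin{equation}\label{eq:trial}
\big\langle\Xi_\omega,(H-\cE_L^A-\cE_L^B)\Xi_\omega\big\rangle\le Y(a)+\lambda^2Y_\omega(a)-2\lambda|P_\omega(a)|+C\lambda^2 .
\end{equation}

Let $\bar Y$ be the average of $Y+\lambda^2Y_\omega$ over $\omega$. It is harmonic near $\overline{\mathcal O}$, and it is $O(|a|^{-2})$ at infinity because the clusters are neutral. If $\bar Y$ were positive on the compact set $\partial\mathcal O$, the minimum principle would bound it below on $\mathcal O$ by a positive multiple of $|R_1^A-R_1^B-a|^{-1}$. This is impossible, so $\bar Y(a)\le0$ for some $a\in\partial\mathcal O$.

For this $a$ there are $k,l$ such that $d=R_k^A-R_l^B-a$ has length $3L$. On the supports of $\chi_k^A$ and $\chi_l^B$,
\[
\partial_{x_p}\partial_{y_q}\frac1{|x-y-a|}=\frac1{|d|^3}\Big(\delta_{pq}-\frac{3d_pd_q}{|d|^2}+O(D/L)\Big).
\]
The squares of the entries of the leading matrix add up to $6$, so one entry has modulus at least $1/2$. By Lemma~\ref{lem:val}, the corresponding $\omega$ satisfies $|P_\omega(a)|\ge cL^{-3}$ if $L\ge C$.

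The average of \eqref{eq:trial} over $\omega$ is therefore at most $-c\lambda L^{-3}+C\lambda^2$. Take for $\lambda$ a small multiple of $L^{-3}$, so that also $\|\Xi_\omega\|^2\le2$. One of the trial states then gives
\[
E(A\cup B)\le\cE_L^A+\cE_L^B-cL^{-6}.
\]
By Lemmas \ref{lem:conf}, \ref{lem:tail} and \ref{lem:gap},
\[
E(A\cup B)\le E(A)+E(B)-cL^{-6}+Ce^{-cL}+C\sum_k\frac{Z_k^{2/3}}{M_k}.
\]
Fix $L$, depending only on $K$, such that $Ce^{-cL}\le cL^{-6}/4$. Then take $C_K$ so large that the last term is also at most $cL^{-6}/4$. This proves the theorem with $c_K=cL^{-6}/2$. \qed

\section{Proof of Theorem \ref{thm:main}}

We first recall the classical fact that two clusters $A,B$ with charges $q_Aq_B<0$ satisfy \eqref{eq:stable}, if each of them is stable or is a single particle. In this paragraph constants may depend on the clusters. Cut off the internal ground states at radius $\rho$, and put each center of mass in a wave packet of radius $\rho$. By the IMS formula this costs $O(\rho^{-2})$. Place the two packets at distance $\Lambda\rho$. If $\Lambda$ is large enough, independently of $\rho$, the interaction is at most $q_Aq_B/(2\Lambda\rho)$ on the whole support. For large $\rho$ the gain exceeds the cost.

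Suppose now that a neutral molecule satisfying \eqref{eq:heavy} is not stable. Its energy is then $\sum_iE(A_i)$ for some partition into at least two clusters. Choose such a partition with as many clusters as possible. Each $A_i$ is stable or is a single particle. By subadditivity,
\[
E(A_i\cup A_j)=E(A_i)+E(A_j)\qquad\text{for all }i\ne j .
\]
If one of the clusters is charged, then two of them have charges of opposite signs, and this contradicts the fact just recalled. If all of them are neutral, it contradicts Theorem~\ref{thm:bind}. \qed

\end{document}
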